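\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dt}{\Delta t}
\newcommand{\nb}{\overline{\nu}}
\newcommand{\ub}{\overline{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rey}{\mathsf{Re}}
\newcommand{\wh}{\widehat}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{Long-time stability of an ensemble algorithm for\\
parameterized flow problems without a CFL condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ensemble scheme of Gunzburger, Jiang, and Wang advances Navier--Stokes flows with different viscosities, initial data, and forces using one matrix per time step. Its known stability theory requires a CFL-type condition on the computed solution. In two dimensions we remove this condition without changing the scheme. If every viscosity is less than twice the mean, the scheme is stable uniformly in time for all finite-energy data once the time step is below a threshold determined by the data. The threshold depends on neither the mesh nor the ensemble size. For $H^1$ data and bounded forces it is at least $\exp(-C\,\Rey)$ times a time scale of the data, on every conforming Galerkin space. We show that the viscosity condition is necessary, that unconditional stability is false, that on general Galerkin spaces the exponent is optimal up to a logarithm, and that the finite-energy result fails in three dimensions. An adaptive choice of steps replaces the exponential by a polynomial step count, and optimal-order error estimates follow.
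\end{abstract}

\section{Introduction}

Uncertainty quantification, sensitivity studies, and model reduction all call for solving one flow model many times with different inputs, often over long time intervals. Ensemble time stepping lowers the cost by giving all the simulations the same coefficient matrix. In exchange, the deviation of each equation from the ensemble mean is treated explicitly. One would therefore like to know, before a computation starts, which time steps are stable and whether they must shrink with the mesh.

Ensemble time stepping for the Navier--Stokes equations (NSE) is due to Jiang and Layton \cite{JL14}. Gunzburger, Jiang, and Wang \cite{GJW} extended it to members with different viscosities $\nu_j$. They proved long-time stability under conditions of the form
\begin{equation}\label{eq:old}
\frac{|\nu_j-\nb|}{\nb}\le\sqrt\mu<1,\qquad
C\frac{\dt}{\nb h}\|\nabla(u_{j,h}^n-\ub_h^n)\|^2<1-\sqrt\mu ,
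\end{equation}
where a bar denotes the ensemble mean. The second condition involves the mesh size $h$ and has to be checked at every step. In two dimensions $1/h$ can be replaced by $|\log h|$ \cite{JL14}. Takhirov and Waters \cite{TW} dispense with the first condition by treating $\max_j\nu_j$ implicitly, and they replace the second by a bound on the maximum norms of the computed fluctuation and its divergence. Stability for all time steps has been obtained for other schemes, which add an eddy viscosity \cite{JL15} or a scalar auxiliary variable \cite{JY21}. The strongest such result known to us is that of Han, Liu, Wang, and Zheng \cite{HLWZ}, whose second-order auxiliary-variable scheme is stable uniformly in time for every $\dt$ in the sharp range $\nu_j<\frac43\nb$. These theorems do not apply to the scheme of \cite{GJW}. For a single planar flow with explicit convection, uniform-in-time stability for small steps is known with periodic boundary conditions \cite{GTWWW}. With no-slip conditions, He \cite{He} proved $H^2$-stability under $\dt\le C$, $\dt|\log h|\le C$, and $\dt\le Ch^2$ for initial data in $H^2$, $H^1$, and $L^2$, respectively.

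Here we study the scheme of \cite{GJW} itself, applied for $j=1,\dots,J$ to
\begin{equation}\label{eq:NSE}
\left\{\begin{aligned}
u_{j,t}+u_j\cdot\nabla u_j-\nu_j\Delta u_j+\nabla p_j&=f_j,\quad \nabla\cdot u_j=0&&\text{in }\Omega\times(0,\infty),\\
u_j|_{\partial\Omega}=0,\qquad u_j(\cdot,0)&=u_j^0 .
\end{aligned}\right.
\end{equation}
Our main result, Theorem~\ref{th:main}, replaces the second condition in \eqref{eq:old}, in two dimensions, by a condition on the data alone. It holds on every conforming Galerkin space, with absolute constants. Its proof rests on a logarithmically weighted energy that is small even for large data and stays small for all time. We also determine the exact range of admissible viscosities, and we prove by examples that the remaining restriction on $\dt$ cannot be removed.

\subsection{The ensemble scheme}

With $\ub^n=\frac1J\sum_ju_j^n$ and $\nb=\frac1J\sum_j\nu_j$, the time discretization of \cite{GJW} is
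\[
\frac{u_j^{n+1}-u_j^n}{\dt}+\ub^n\cdot\nabla u_j^{n+1}+(u_j^n-\ub^n)\cdot\nabla u_j^n
-\nb\Delta u_j^{n+1}-(\nu_j-\nb)\Delta u_j^n+\nabla p_j^{n+1}=f_j^{n+1},
\]
together with $\nabla\cdot u_j^{n+1}=0$. The operator acting on the unknowns is the same for every $j$.

After fixing notation, we state the stability theorems in \S\ref{sec:stab} and the error estimate in \S\ref{sec:err}. The examples of instability are in \S\ref{sec:ex}, and \S\ref{sec:con} lists what remains open. All proofs are in the appendices.

\subsection{Notation and preliminaries}

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded Lipschitz domain. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$. The space $X=H_0^1(\Omega)^d$ is normed by $\|\nabla\cdot\|$, and $\|\cdot\|_{-1}$ is the dual norm. Let $V$ be the divergence-free subspace of $X$ and $H$ its closure in $L^2$.

Throughout, $V_h$ is an \emph{arbitrary} nonzero finite-dimensional subspace of $X$. For a mixed finite element method it is the space of discretely divergence-free velocities. We call a sequence of spaces $V_h$ \emph{convergent} if every $v\in V$ is a strong limit in $X$ of elements $v_h\in V_h$, and all weak limit points of such sequences of elements, strongly convergent or not, lie in $V$. The usual inf-sup stable pairs have this property \cite{GR86}. Let $\lambda_1$ be the minimum of $\|\nabla v\|^2/\|v\|^2$ over $X$ and $\lambda_h$ its maximum over $V_h$. Set
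\[
t_n=n\dt,\qquad T_*=(\nb\lambda_1)^{-1},\qquad \eps^2=\nb\dt,\qquad \ell^2=\eps^2+\lambda_h^{-1},\qquad |v|_*^2=\|v\|^2+\eps^2\|\nabla v\|^2 .
\]
Note that $\ell\|\nabla v\|\le|v|_*$ on $V_h$. The convection form is
\begin{equation}\label{eq:b}
b^*(u,v,w)=\tfrac12(u\cdot\nabla v,w)-\tfrac12(u\cdot\nabla w,v)=(u\cdot\nabla v,w)+\tfrac12((\nabla\cdot u)v,w).
\end{equation}
We use $\|\nabla\cdot v\|\le\|\nabla v\|$ on $X$ and the standard inequalities \cite{Layton}
\begin{gather}
|b^*(u,v,w)|+|b^*(w,v,u)|\le C_b\|\nabla u\|\|\nabla v\|(\|w\|\|\nabla w\|)^{1/2},\label{eq:tri}\\
\|v\|_{L^4}^2\le\|v\|\|\nabla v\|\qquad(d=2).\label{eq:lady}
\end{gather}
Unless stated otherwise, $f_j^{n+1}$ is the average of $f_j$ over $(t_n,t_{n+1})$. Point values are covered by replacing $f_j$ with a step function. The forces are measured by
\[
\omega(\theta)=\frac1{\nb}\max_j\sup_{t\ge0}\int_t^{t+\theta}\|f_j(s)\|_{-1}^2\,ds .
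\]
For any quantity $a_j$ attached to the members we write $\wh a_j=a_j+\frac1J\sum_ia_i$.

\section{Stability analysis}\label{sec:stab}

Given $u_{j,h}^0\in V_h$, the fully discrete scheme determines $u_{j,h}^{n+1}\in V_h$ from
\begin{equation}\label{eq:scheme}
\begin{aligned}
&\Big(\frac{u_{j,h}^{n+1}-u_{j,h}^n}{\dt},v\Big)+b^*(\ub_h^n,u_{j,h}^{n+1},v)+b^*(u_{j,h}^n-\ub_h^n,u_{j,h}^n,v)\\
&\qquad+\nb(\nabla u_{j,h}^{n+1},\nabla v)+(\nu_j-\nb)(\nabla u_{j,h}^n,\nabla v)=(f_j^{n+1},v)\qquad\forall v\in V_h .
\end{aligned}
\end{equation}
Each step is a coercive linear problem and has a unique solution. We define the energy, the dissipation, and the forcing term by
\begin{gather*}
E_j^n=|u_{j,h}^n|_*^2,\qquad F_j^n=\frac{\dt}{\nb}\|f_j^{n+1}\|_{-1}^2,\\
D_j^n=\|u_{j,h}^{n+1}-u_{j,h}^n\|^2+2\eps^2\big(\|\nabla u_{j,h}^n\|^2+\|\nabla u_{j,h}^{n+1}\|^2\big).
\end{gather*}
Our parameter condition is that, for some $0<\gamma\le\frac12$ and all $j$,
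\begin{equation}\label{eq:P}
\alpha_j:=\frac{\nu_j}{2\nb}\ge\gamma,\qquad \beta_j:=1-\frac{\nu_j\dt}{2\ell^2}\ge\gamma .
\end{equation}
Such a $\gamma$ exists exactly when $\max_j\nu_j<2\nb+2/(\lambda_h\dt)$. Since $\beta_j\ge1-\alpha_j$, it can be chosen independently of $h$ and $\dt$ when $\max_j\nu_j<2\nb$. We first sharpen the conditional result of \cite{GJW}.

\begin{theorem}[Conditional stability]\label{th:cond}
Let $d=2$ or $3$ and assume \eqref{eq:P}. For every $j$ and $n$ such that
\begin{equation}\label{eq:T}
C_b^2\frac{\dt}{\nb\ell}\|\nabla(u_{j,h}^n-\ub_h^n)\|^2\le\frac\gamma8 ,
\end{equation}
we have $E_j^{n+1}+\frac\gamma2D_j^n\le E_j^n+\frac2\gamma F_j^n$.
\end{theorem}

Under the inverse inequality $\lambda_h\le Ch^{-2}$, the conditions \eqref{eq:old} with a suitable $C$ imply \eqref{eq:P} and \eqref{eq:T} with $2\gamma=1-\sqrt\mu$. Unlike \eqref{eq:old}, condition \eqref{eq:T} does not degenerate as $h\to0$, because $\ell\ge\sqrt{\nb\dt}$.

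In two dimensions no condition on the computed solution is needed. Define the Reynolds number of the data by
\[
\Rey=1+\nb^{-1}\big(\max\nolimits_j\|u_{j,h}^0\|^2+\omega(T_*)\big)^{1/2}.
\]

\begin{theorem}[Stability without a CFL condition]\label{th:main}
There are absolute constants $c_0,C_0>0$ with the following property. Let $d=2$, assume \eqref{eq:P}, and let $0<\theta\le T_*$ satisfy
\begin{equation}\label{eq:theta}
\nb\theta\max_j\|\nabla u_{j,h}^0\|^2+\omega(\theta)\le c_0\gamma^4\nb^2 .
\end{equation}
If
\begin{equation}\label{eq:dt}
\dt\le\theta\exp(-C_0\gamma^{-2}\Rey),
\end{equation}
then for all $j$ and all $n\ge0$,
\begin{gather}
\dt\,\|u_{j,h}^n\|_{L^4}^4\le(\gamma/60)^4\nb^3,\label{eq:L4}\\
\wh E_j^{n+1}+\frac\gamma2\wh D_j^n\le\wh E_j^n+\frac2\gamma\wh F_j^n,\label{eq:energy}\\
\wh E_j^n\le e^{-\gamma t_n/(2T_*)}\wh E_j^0+40\gamma^{-2}\omega(T_*).\label{eq:absorb}
\end{gather}
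\end{theorem}

Summing \eqref{eq:energy} gives a bound of the type in \cite{GJW}, and \eqref{eq:absorb} gives an absorbing ball. For bounded forces, \eqref{eq:theta} holds with
\[
\theta=\tfrac12c_0\gamma^4\min\Big\{T_*,\ \frac{\nb}{\max_j\|\nabla u_{j,h}^0\|^2},\ \frac{\nb^3}{\max_j\sup_t\|f_j\|_{-1}^2}\Big\}.
\]
Initial data that only have finite energy are handled by one Stokes solve. For $g\in L^2$ define $\Pi g\in V_h$ by $(\Pi g,v)+\eps^2(\nabla\Pi g,\nabla v)=(g,v)$ for all $v\in V_h$.

\begin{corollary}[Finite-energy data]\label{cor:L2}
Let $d=2$ and $\max_j\nu_j<2\nb$, and let $V_h$ be a convergent sequence. Suppose that $u_j^0\in H$, $u_{j,h}^0=\Pi u_j^0$, and $f_j\in L^2(0,\infty;H^{-1})+L^\infty(0,\infty;H^{-1})$. Then there is $\dt_0>0$ such that \eqref{eq:L4}--\eqref{eq:absorb} hold for all $\dt\le\dt_0$, all $h$, and all $n$, with $\gamma$ depending only on the viscosities.
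\end{corollary}

\begin{remark}
The ensemble average in \eqref{eq:energy} comes only from the divergence term in \eqref{eq:b}. If $V_h\subset V$, the hats in \eqref{eq:energy} can be omitted. The proofs do not use that $\nb$ is the mean viscosity. With $\nb$ replaced by $\max_j\nu_j$, as in \cite{TW}, the results cover every ensemble.
\end{remark}

Adapting the step to the stability condition was proposed in \cite{JL14,GJW}. The next theorem shows that this works and bounds its cost. Set
\[
Q^n=\begin{cases}(60/\gamma)^4\nb^{-3}\max_j\|u_{j,h}^n\|_{L^4}^4,&d=2,\\[2pt]
8C_b^2\gamma^{-1}\nb^{-1}\lambda_h^{1/2}\max_j\|\nabla(u_{j,h}^n-\ub_h^n)\|^2,&d=3.\end{cases}
\]
Given $\tau_{\max}\le T_*$ and $0<\tau_0\le\min\{\tau_{\max},1/Q^0\}$, use the steps
\begin{equation}\label{eq:adapt}
t_{n+1}-t_n=\tau_n,\qquad \tau_n=\min\{\tau_{\max},\,(1+\gamma/2)\tau_{n-1},\,1/Q^n\}\quad(n\ge1),
\end{equation}
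and define $E_j^n,D_j^n,F_j^n$ with $\dt=\tau_n$.

\begin{theorem}[Adaptive steps]\label{th:adapt}
Assume \eqref{eq:P} for $\dt=\tau_{\max}$, and let $R^2=\max_jE_j^0+\omega(T_*)$. With the steps \eqref{eq:adapt}, we have $\wh E_j^N\le80\gamma^{-2}R^2$ for all $j$ and $N$, and
\[
N\le C\Big(\frac{t_N}{\tau_{\max}}+\log\frac{\tau_{\max}}{\tau_0}+J\mathcal R\Big(1+\frac{t_N}{T_*}\Big)\Big),\qquad
\mathcal R=\begin{cases}R^4/\nb^4,&d=2,\\ \lambda_h^{1/2}R^2/\nb^2,&d=3.\end{cases}
\]
Here $C$ depends only on $\gamma$ and, if $d=3$, on $C_b$.
\end{theorem}

In two dimensions the number of steps is thus polynomial in the Reynolds number and independent of the mesh. The results of this section are proved in Appendix~\ref{app:stab}.

\section{Error analysis}\label{sec:err}

In this section $f_j^{n+1}=f_j(t_{n+1})$, and the solutions of \eqref{eq:NSE} are assumed to satisfy
\[
u_j\in W^{1,\infty}(0,T;V)\cap H^2(0,T;L^2)\cap L^\infty(0,T;H^2),\qquad p_j\in W^{1,\infty}(0,T;L^2).
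\]
Define the Stokes projection $w_j(t)\in V_h$ by $\nu_j(\nabla(u_j-w_j),\nabla v)=(p_j,\nabla\cdot v)$ for all $v\in V_h$. Put
\[
\eta_j=u_j-w_j,\qquad e_j^n=u_j(t_n)-u_{j,h}^n,\qquad
\mathcal A_j=\|\eta_j\|_{H^1(0,T;L^2)}+\|\nabla\eta_j\|_{L^\infty(0,T;L^2)}^2 .
\]

\begin{theorem}[Convergence]\label{th:err}
Let $u_{j,h}^0=w_j(0)$ and assume \eqref{eq:P}. Suppose either that $d=2$ and \eqref{eq:theta}--\eqref{eq:dt} hold, or that \eqref{eq:T} holds for all $j$ and $n$. Then, for $t_N\le T$,
\[
\|e_j^N\|\le C(\dt+\mathcal A_j),\qquad
\Big(\dt\sum_{n=1}^N\|\nabla e_j^n\|^2\Big)^{1/2}\le C\big(\dt+\mathcal A_j+\|\nabla\eta_j\|_{L^\infty(0,T;L^2)}\big),
\]
with $C$ independent of $V_h$ and $\dt$.
\end{theorem}

The proof is in Appendix~\ref{app:err}. For Taylor--Hood elements of velocity degree $k\ge2$ on shape-regular meshes of a convex polygon, $\|\eta_j\|+h\|\nabla\eta_j\|\le Ch^{k+1}(\|u_j\|_{H^{k+1}}+\|p_j\|_{H^k})$, and likewise for $\eta_{j,t}$ \cite{GR86}. This gives the following.

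\begin{corollary}
In this setting, let $\max_j\nu_j<2\nb$, $u_j\in H^1(0,T;H^{k+1})$, and $p_j\in H^1(0,T;H^k)$. For all $\dt$ below a threshold independent of $h$, the two errors in Theorem~\ref{th:err} are $O(\dt+h^{k+1})$ and $O(\dt+h^k)$.
\end{corollary}

The mixed terms $h^{2k+1}/\dt$ and $h\dt$ in the squared error bound of \cite{GJW} do not appear.

\section{Examples of instability}\label{sec:ex}

We now test each hypothesis of \S\ref{sec:stab}. The proofs are in Appendix~\ref{app:ex}.

\subsection{The viscosity condition}

\begin{theorem}\label{th:visc}
Fix $V_h$, $\dt$, and $j$, and let all initial data and all forces other than $f_j$ vanish. Suppose there is $K$ such that, for each $N$, the inequality $E_j^N\le K\sum_{n<N}F_j^n$ holds for all sufficiently small $f_j$. Then $\alpha_j\beta_j\ge1/(4K)$.
\end{theorem}

So \eqref{eq:P} is necessary, and a factor of order $1/\gamma$ in front of the force cannot be avoided. As $\lambda_h\to\infty$ we have $\beta_j\to1-\alpha_j$. A mesh-independent estimate therefore requires $\nu_j<2\nb$, with strict inequality. This agrees with the experiments in \cite{GJW}. The analogous threshold for a second-order scheme is identified in \cite{HLWZ}.

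\subsection{Flow between two concentric cylinders}

Unconditional stability fails on standard finite element spaces, even for equal viscosities.

\begin{theorem}\label{th:annulus}
Let $\Omega=\{x\in\mathbb R^2:1<|x|<2\}$, $J=3$, and $\nu_1=\nu_2=\nu_3$. For every $\dt>0$ there are $u_j^0\in V$, time-independent $f_j\in C_c^\infty(\Omega)^2$, and $c,C>0$ with the following property. If $V_h$ is a convergent sequence and $u_{j,h}^0\to u_j^0$ in $X$, then $\lim_{h\to0}\|u_{1,h}^n\|\ge c\,2^n-C$ for all $n$.
\end{theorem}

\subsection{An energy cascade}

One might hope for a threshold that is polynomial in $1/\Rey$. In the generality of Theorem~\ref{th:main} there is none.

\begin{theorem}\label{th:cascade}
Let $d=2$, $J=3$, and $\nu_j=1$. There are $c,C>0$ depending only on $\Omega$ such that, for every large $R$, one can find a finite-dimensional $V_h\subset V$, a step $\dt\le\exp(-cR/\log R)$, and data with
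\[
\|u_{1,h}^0\|=R,\qquad\|\nabla u_{1,h}^0\|\le CR,\qquad\int_0^\infty\|f_1\|_{-1}^2\,dt\le R^{-1},
\]
all other data being zero, for which $\|u_{1,h}^n\|$ grows exponentially as $n\to\infty$. If only $\dt\le\exp(-c\sqrt R)$ is required, one can also have $\sup_t\|f_1\|_{-1}\le1$.
\end{theorem}

These data satisfy \eqref{eq:theta} with $\gamma=\frac12$ and $\theta$ of order $R^{-2}$, and $\Rey\le R+2$. Hence $\Rey$ in \eqref{eq:dt} cannot be replaced by a small multiple of $\Rey/\log\Rey$.

\subsection{Three-dimensional flows}

Corollary~\ref{cor:L2} has no analogue for $d=3$.

\begin{theorem}\label{th:3d}
Let $d=3$ and $J\ge2$, and let $V_h$ be a convergent sequence. Take $u_{1,h}^0=-u_{2,h}^0=\Pi g$, with all other data zero. There is a sequence of discretizations with $(\dt,h)\to(0,0)$ along which $\|u_{1,h}^1\|$ is unbounded for every $g$ in a dense $G_\delta$ subset of $H$.
\end{theorem}

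\section{Conclusions}\label{sec:con}

In two dimensions the ensemble scheme \eqref{eq:scheme} needs no CFL condition. It is stable for all time, for all finite-energy data, and in the whole range $\max_j\nu_j<2\nb$, provided the step is small in terms of the data. Neither restriction can be dropped.

Three questions remain open. A factor $\log\Rey$ separates the exponents in Theorems~\ref{th:main} and~\ref{th:cascade}. The spaces in Theorem~\ref{th:cascade} are built for the purpose, so a polynomial threshold for standard finite element spaces is not excluded. Finally, we do not settle mesh-independent stability for large smooth data in three dimensions.

\appendix

\section{Proofs of the stability theorems}\label{app:stab}

We drop the subscript $h$ on the velocities. Define $L$ on $V_h$ by $(Lv,w)=\eps^2(\nabla v,\nabla w)$ and put $M=I+L$, so that $|v|_*^2=(Mv,v)$. For fixed $j$ and $n$ write
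\[
u=u_j^n,\qquad u^+=u_j^{n+1},\qquad\ub=\ub^n,\qquad u'=u-\ub,\qquad\delta=u^+-u,\qquad\sigma=u^++u .
\]
With $f=f_j^{n+1}$ and $\cN(v)=b^*(u,u,v)+b^*(\ub,\delta,v)$, the scheme reads
\begin{equation}\label{eq:step}
(M\delta,v)+2\alpha_j(Lu,v)+\dt\,\cN(v)=\dt(f,v)\qquad\forall v\in V_h .
\end{equation}
Skew-symmetry gives
\begin{equation}\label{eq:Nu}
\cN(u^+)=b^*(u',u,\delta)=\tfrac12b^*(u',\sigma,\delta).
\end{equation}

\subsection{The linear terms}

\begin{lemma}\label{lem:lin}
Assume \eqref{eq:P} and \eqref{eq:step}, where $\cN$ is any linear functional. Let $0\le S\le I$ be a function of $L$, and set
\[
Z=(SM\delta,\delta)+(SL\sigma,\sigma),\qquad G=\beta_j(SM\delta,\delta)+\alpha_j(SL\sigma,\sigma).
\]
Then $G\ge\gamma Z$, $Z\ge2(SLu,u)+2(SLu^+,u^+)$, and
\begin{equation}\label{eq:lin}
(SMu^+,u^+)-(SMu,u)+\tfrac34G\le\frac{2\dt}{\gamma\nb}\|f\|_{-1}^2-2\dt\,\cN(Su^+).
\end{equation}
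For $S=I$ we have $Z=D_j^n$.
\end{lemma}

\begin{proof}
The assertions on $Z$ follow from the parallelogram law. Take $v=2Su^+=S(\sigma+\delta)$ in \eqref{eq:step} and use $2u=\sigma-\delta$. The first two terms become
\[
(SMu^+,u^+)-(SMu,u)+(S(M-\alpha_jL)\delta,\delta)+\alpha_j(SL\sigma,\sigma).
\]
Since $L\le(\eps/\ell)^2M$, we have $M-\alpha_jL\ge\beta_jM$. Finally $\eps^2\|\nabla Su^+\|^2\le(SLu^+,u^+)\le Z/2$, so $2\dt(f,Su^+)\le\frac\gamma4Z+\frac{2\dt}{\gamma\nb}\|f\|_{-1}^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cond}]
Take $S=I$. Since $\alpha_j+\beta_j\ge1$, we have $\alpha_j\beta_j\ge\gamma/2$. By \eqref{eq:Nu}, \eqref{eq:tri}, the bound $\|\delta\|\|\nabla\delta\|\le|\delta|_*^2/\ell$, and \eqref{eq:T},
\begin{equation}\label{eq:absT}
2\dt|\cN(u^+)|\le(\gamma/8)^{1/2}\eps\|\nabla\sigma\|\,|\delta|_*\le\tfrac12(\alpha_j\beta_j)^{1/2}\eps\|\nabla\sigma\|\,|\delta|_*\le\tfrac14G .
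\end{equation}
Insert this in \eqref{eq:lin}.
\end{proof}

The next lemma is stated for variable steps $\tau_n$.

\begin{lemma}\label{lem:sum}
Let $\tau_n\le\theta$ and $0<\kappa\le1$. If $0\le a^{n+1}\le e^{-\kappa\tau_n/\theta}a^n+\frac2\gamma\wh F_j^n$ for $n<N$, then $a^N\le e^{-\kappa t_N/\theta}a^0+20(\gamma\kappa)^{-1}\omega(\theta)$.
\end{lemma}

\begin{proof}
We have $\nb F_i^n\le\int_{t_n}^{t_{n+1}}\|f_i\|_{-1}^2dt$. Splitting $(0,t_N)$ into windows of length $\theta$ gives
\[
\sum_{n<N}e^{-\kappa(t_N-t_{n+1})/\theta}F_i^n\le\frac{e^\kappa}{\nb}\int_0^{t_N}e^{-\kappa(t_N-t)/\theta}\|f_i\|_{-1}^2\,dt\le\frac{e^\kappa\omega(\theta)}{1-e^{-\kappa}}\le\frac{5\omega(\theta)}\kappa .
\]
Now iterate the recursion.
\end{proof}

If $\dt\le T_*$, then $E_j^n\le2\lambda_1^{-1}\|\nabla u_j^n\|^2$, and hence
\begin{equation}\label{eq:poinc}
D_j^n\ge(\dt/T_*)E_j^n .
\end{equation}
By Lemma~\ref{lem:sum}, if \eqref{eq:energy} holds for $n<N$, then \eqref{eq:absorb} holds for $n\le N$.

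\subsection{The nonlinear terms in two dimensions}

We use repeatedly that applying the hat to $\wh a_j$ gives at most $3\wh a_j$ when all $a_i\ge0$.

\begin{lemma}\label{lem:L4}
Let $d=2$ and assume \eqref{eq:P}. If \eqref{eq:L4} holds at step $n$ for all members, then so does \eqref{eq:energy}.
\end{lemma}

\begin{proof}
The hypothesis says that $\eps^{1/2}\|u_i^n\|_{L^4}\le\gamma\nb/60$ for all $i$. By convexity and \eqref{eq:lady}, each of $\eps^2\|\nabla u\|^2$, $\eps^2\|\nabla u'\|^2$, and $\eps\|\delta\|_{L^4}^2$ is at most $\wh D_j^n$. Therefore, by \eqref{eq:Nu} and \eqref{eq:b},
\begin{equation}\label{eq:L4N}
2\dt|\cN(u^+)|\le\dt\big(2\|u'\|_{L^4}\|\nabla u\|+\|\nabla u'\|\|u\|_{L^4}\big)\|\delta\|_{L^4}\le\frac\gamma{12}\wh D_j^n .
\end{equation}
Lemma~\ref{lem:lin} gives $E_j^{n+1}+\frac34\gamma D_j^n\le E_j^n+\frac2\gamma F_j^n+\frac\gamma{12}\wh D_j^n$. Add to this inequality its average over $j$.
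\end{proof}

It remains to propagate \eqref{eq:L4}. We adapt Littlewood--Paley estimates of the energy flux, as in \cite{CCFS}, and slowly varying frequency weights, as in \cite{Tao01}, to the spectral decomposition of $L$.

Let $P_0$ be the spectral projection of $L$ for $[1,\infty)$, and for $k\ge1$ let $P_k$ be the one for $[4^{-k},4^{1-k})$. Larger $k$ thus means lower frequency. In this subsection $v_k=P_kv$. For all $k\ge0$, the definition and \eqref{eq:lady} give
\begin{equation}\label{eq:blocks}
\tfrac124^{-k}|v_k|_*^2\le\eps^2\|\nabla v_k\|^2\le4^{1-k}|v_k|_*^2,\qquad\eps\|v_k\|_{L^4}^2\le2^{1-k}|v_k|_*^2 .
\end{equation}
Define
\[
m_k=(1+k)^{-2},\qquad S=\sum_km_kP_k,\qquad Y_j^n=(SMu_j^n,u_j^n),
\]
and let $Z_j^n$ be the quantity $Z$ of Lemma~\ref{lem:lin} for this $S$.

\begin{lemma}\label{lem:key}
There is an absolute constant $0<c_1\le1$ with the following property. Let $d=2$, assume \eqref{eq:P}, and suppose that $\rho:=\max_i(Y_i^n)^{1/2}\le c_1\gamma\nb$. Then \eqref{eq:L4} holds at step $n$, and for all $j$,
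\begin{equation}\label{eq:Y}
\wh Y_j^{n+1}+\frac\gamma2\wh Z_j^n\le\wh Y_j^n+\frac2\gamma\wh F_j^n .
\end{equation}
\end{lemma}

\begin{proof}
All constants $C$ here are absolute. By \eqref{eq:blocks},
\[
\eps^{1/2}\|u\|_{L^4}\le\sqrt2\sum_k2^{-k/2}(1+k)\rho\le C\rho ,
\]
which gives \eqref{eq:L4} if $c_1$ is small.

For indices $i,k,l$, let $p\le q\le r$ be their increasing rearrangement. By \eqref{eq:b} and skew-symmetry, $b^*$ can be written so that any one prescribed argument carries no derivative. Choose an argument of index $p$. Estimate the differentiated factor in $L^2$ and the other two in $L^4$. Since $2^{-r-q/2}\le2^{-q-r/2}$, \eqref{eq:blocks} yields, for any $u,v,w\in V_h$,
\begin{equation}\label{eq:triad}
\eps^2|b^*(u_i,v_k,w_l)|\le C\,2^{-p/2-q-r/2}|u_i|_*|v_k|_*|w_l|_* .
\end{equation}
Return to $u=u_j^n$. Put $\wh Z=\wh Z_j^n$ and
\[
g_k=\frac{|u_k|_*+|\ub_k|_*}{1+k},\qquad d_k=\frac{|\delta_k|_*}{1+k}.
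\]
By convexity, \eqref{eq:blocks}, and Lemma~\ref{lem:lin},
\begin{equation}\label{eq:gd}
g_k\le2\rho,\qquad\sum_k4^{-k}g_k^2\le2\wh Z,\qquad\sum_kd_k^2\le\wh Z .
\end{equation}
We split
\[
\cN(Su^+)=b^*(u,u,Su)+b^*(u,u,S\delta)+b^*(\ub,\delta,Su)+b^*(\ub,\delta,S\delta).
\]

By skew-symmetry, the first term equals $\frac12\sum_{i,k,l}(m_l-m_k)b^*(u_i,u_k,u_l)$. We have
\[
|m_l-m_k|\le2(r-p)(1+p)^{-3},\qquad|u_i|_*|u_k|_*|u_l|_*\le(1+p)^3(1+r-p)^3g_pg_qg_r .
\]
The powers of $1+p$ cancel; this is the reason for the choice of $m_k$. Using \eqref{eq:triad} and $g_r\le2\rho$, we obtain
\[
\eps^2|b^*(u,u,Su)|\le C\rho\sum_{p\le q\le r}(1+r-p)^42^{-(r-p)/2}(2^{-p}g_p)(2^{-q}g_q)\le C\rho\wh Z .
\]
In the last step we fixed $q-p$ and $r-p$ and applied the Cauchy--Schwarz inequality in $p$.

In the other three terms, $m_l(1+i)(1+k)(1+l)\le(1+r)^2$. By \eqref{eq:triad}, their sum times $\eps^2$ is bounded by
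\[
C\sum_{i,k,l}(1+r)^22^{-p/2-q-r/2}\,(g_ig_kd_l+g_id_kg_l+g_id_kd_l).
\]
Of any two of the indices, one is at most $q$. The corresponding factor $g$ is at most $2^q(2\wh Z)^{1/2}$ by \eqref{eq:gd}. Hence each of the three products is at most $C2^q\rho\wh Z$. The remaining series $\sum_{p\le q\le r}(1+r)^22^{-p/2-r/2}$ converges.

Since $\dt=\eps^2/\nb$, we have shown that $2\dt|\cN(Su^+)|\le C\rho\wh Z/\nb$. This is at most $\frac\gamma{12}\wh Z$ if $c_1$ is small. Insert it in \eqref{eq:lin} and add the average over $j$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $c_0=c_1^2/100$ and $K=\lceil9\,\Rey/(c_1\gamma^2)\rceil$. For a suitable absolute $C_0$, condition \eqref{eq:dt} implies $4^K\dt\le\theta$. Separating $k<K$ from $k\ge K$ and using \eqref{eq:blocks}, we get
\begin{equation}\label{eq:split}
(SMv,v)\le\frac\theta{\dt}(SLv,v)+K^{-2}|v|_*^2\qquad\forall v\in V_h .
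\end{equation}
We prove by induction on $N\ge0$ that $\max_jY_j^N\le(c_1\gamma\nb)^2$. Suppose this holds at all steps $n<N$. By Lemmas~\ref{lem:key} and~\ref{lem:L4}, \eqref{eq:energy} and \eqref{eq:Y} hold for $n<N$, so \eqref{eq:absorb} holds for $n\le N$. By \eqref{eq:theta}, $\eps^2\|\nabla u_j^0\|^2\le\nb^2$. Consequently, for $n\le N$,
\[
K^{-2}\wh E_j^n\le B:=40\gamma^{-2}\nb^2\,\Rey^2K^{-2}\le\tfrac12(c_1\gamma\nb)^2 .
\]
Now \eqref{eq:split} gives $\wh Z_j^n\ge(\dt/\theta)(\wh Y_j^n-B)$ for $n<N$, and $\wh Y_j^0\le B+2c_0\gamma^4\nb^2$. By \eqref{eq:Y}, the sequence $a^n=\max\{\wh Y_j^n-B,0\}$ satisfies the hypothesis of Lemma~\ref{lem:sum} with $\kappa=\gamma/2$. Therefore
\[
Y_j^N\le\wh Y_j^N\le B+2c_0\gamma^4\nb^2+40\gamma^{-2}\omega(\theta)\le B+42c_0\gamma^2\nb^2\le(c_1\gamma\nb)^2 .
\]
This closes the induction, and \eqref{eq:L4}--\eqref{eq:absorb} hold for all $n$.
\end{proof}

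\begin{proof}[Proof of Corollary~\ref{cor:L2}]
Since $|\Pi g|_*\le\|g\|$, we have $\Rey\le\Rey_0$ for a number $\Rey_0$ independent of $h$ and $\dt$. Take $\theta=\dt\exp(C_0\gamma^{-2}\Rey_0)$. As $\dt\to0$, both $\theta$ and $\omega(\theta)$ tend to zero. It remains to show that $\eps\|\nabla\Pi g\|\to0$ uniformly in $h$, for $g\in H$.

The function $\Pi g$ minimizes $\|g-v\|^2+\eps^2\|\nabla v\|^2$ over $v\in V_h$. Given $s>0$, choose $g_1\in V$ with $\|g-g_1\|<s$, and $v_h\in V_h$ with $v_h\to g_1$ in $X$. For all but finitely many $h$ we get $\eps^2\|\nabla\Pi g\|^2\le s^2+\eps^2(\|\nabla g_1\|+1)^2$. For the others, $\eps^2\|\nabla\Pi g\|^2\le\eps^2\lambda_h\|g\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:adapt}]
Because $\beta_j$ decreases with $\dt$, \eqref{eq:P} holds at every step. Since $\tau_nQ^n\le1$, Lemma~\ref{lem:L4} (for $d=2$) or Theorem~\ref{th:cond} (for $d=3$) gives \eqref{eq:energy}, with the new energy computed using $\tau_n$. Passing to $\tau_{n+1}\le(1+\gamma/2)\tau_n$ increases $E_j^{n+1}$ by at most $\frac\gamma4D_j^n$. Thus
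\[
\wh E_j^{n+1}+\tfrac\gamma4\wh D_j^n\le\wh E_j^n+\tfrac2\gamma\wh F_j^n .
\]
The energy bound follows from \eqref{eq:poinc} and Lemma~\ref{lem:sum}. Summation gives $\sum_{n<N}D_j^n\le CR^2(1+t_N/T_*)$. Using $2\nb\tau_{n-1}\|\nabla u_j^n\|^2\le D_j^{n-1}$, and \eqref{eq:lady} if $d=2$, we obtain
\[
\sum_{n=1}^N\tau_{n-1}Q^n\le CJ\mathcal R(1+t_N/T_*).
\]
Finally, \eqref{eq:adapt} implies
\[
1+\log\frac{\tau_{n-1}}{\tau_n}\le\frac{\tau_{n-1}}{\tau_n}\le\frac{\tau_{n-1}}{\tau_{\max}}+\frac1{1+\gamma/2}+\tau_{n-1}Q^n .
\]
Sum this over $1\le n\le N$ and use $\tau_N\le\tau_{\max}$.
\end{proof}

\section{Proof of Theorem \ref{th:err}}\label{app:err}

Under either hypothesis \eqref{eq:energy} holds, so $\dt\sum_{n\le N}(\|\nabla u_{j,h}^n\|^2+\|\nabla\ub_h^n\|^2)\le C$. We drop $j$ from the functions and write $\delta$ for the forward difference at step $n$. The projection $w$ is bounded in $W^{1,\infty}(0,T;X)$ independently of $V_h$.

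The sequence $\xi^n=w^n-u_h^n$ starts from zero. It satisfies \eqref{eq:step} with
\[
\cN(v)=b^*(u_h^n,\xi^n,v)+b^*(\ub_h^n,\delta\xi,v)+b^*(\xi^n,w^n,v)
\]
and with the force $r^n$ given by
\begin{align*}
(r^n,v)={}&\Big(\frac{\delta w}{\dt}-u_t^{n+1},v\Big)+(\nb-\nu_j)(\nabla\delta w,\nabla v)+b^*(\ub_h^n,\delta w,v)\\
&+b^*(w^n,w^n,v)-b^*(u^{n+1},u^{n+1},v).
\end{align*}
We have $\|\nabla\delta w\|+\|\nabla\delta u\|\le C\dt$. Since $u$ is divergence free and bounded in $H^2$,
\[
|b^*(w,w,v)-b^*(u,u,v)|=|b^*(\eta,\eta,v)-b^*(\eta,u,v)+(u\cdot\nabla v,\eta)|\le C(\|\eta\|+\|\nabla\eta\|^2)\|\nabla v\| .
\]
With Taylor's formula for the first term of $r^n$, this gives $\dt\sum_{n<N}\|r^n\|_{-1}^2\le C(\dt+\mathcal A_j)^2$.

Apply Lemma~\ref{lem:lin} to $\xi$ with $S=I$, and let $Z^n$ and $G^n$ be its dissipation terms. With $u'=u_h^n-\ub_h^n$,
\[
\cN(\xi^{n+1})=b^*(u',\xi^n,\delta\xi)+b^*(\xi^n,w^n,\xi^{n+1}).
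\]
By \eqref{eq:tri} and Young's inequality, $2\dt$ times the second term is at most $\frac\gamma4Z^n+C\dt\|\xi^n\|^2$ in absolute value. Under \eqref{eq:T}, $2\dt$ times the first is at most $\frac14G^n$, as in \eqref{eq:absT}. Under \eqref{eq:L4}, we argue as in \eqref{eq:L4N} and apply \eqref{eq:lady} to $\xi^n$. This bounds it by
\[
\frac\gamma{15}Z^n+(\dt/\nb)^{1/2}\|\nabla u'\|\|\xi^n\|^{1/2}(Z^n)^{3/4}\le\frac\gamma4Z^n+C(\dt\|\nabla u'\|^2)^2\|\xi^n\|^2 .
\]
In both cases
\[
|\xi^{n+1}|_*^2+\tfrac\gamma4Z^n\le(1+g_n)|\xi^n|_*^2+C\dt\|r^n\|_{-1}^2,\qquad g_n=C\dt+C(\dt\|\nabla u'\|^2)^2,
\]
and $\sum_{n<N}g_n\le C$. Gronwall's lemma and $e^n=\eta^n+\xi^n$ finish the proof.\qed

\section{Proofs for the examples}\label{app:ex}

A member with zero initial value and zero force remains zero. We use this without further comment.

\subsection{Proof of Theorem \ref{th:visc}}

Let $\phi\in V_h$ be an $L^2$-normalized eigenfunction of $L$ for its largest eigenvalue $z=\eps^2\lambda_h$. Take $f_j^{n+1}=-g_n\lambda_h^{-1}\Delta\phi\in H^{-1}$. This force acts on $V_h$ as $g_n\phi$, and $F_j^n=\dt^2g_n^2/z$. For fixed $N$, the solution depends smoothly on $g=(g_0,\dots,g_{N-1})$, and \eqref{eq:step} gives
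\[
u_{j,h}^N=\frac{\dt}{1+z}\sum_{n<N}r^{N-1-n}g_n\,\phi+O(|g|^2),\qquad r=1-\frac{2\alpha_jz}{1+z}=2\beta_j-1 .
\]
Choose $g_n=sr^{N-1-n}$ and let $s\to0$. The hypothesis yields $\frac z{1+z}\sum_{n<N}r^{2n}\le K$ for every $N$. Hence $|r|<1$ and
\[
K\ge\frac z{(1+z)(1-r)(1+r)}=\frac1{4\alpha_j\beta_j}.\tag*{\qed}
\]

\subsection{Proof of Theorem \ref{th:annulus}}

Put $a(\phi,v)=3(\phi,v)+2\eps^2(\nabla\phi,\nabla v)$. We will find $w,z\in V\cap C_c^\infty$ and $0\ne\phi\in V$ such that
\begin{equation}\label{eq:eig}
a(\phi,v)=\dt\,(\phi\cdot\nabla w-z\cdot\nabla\phi,v)\qquad\forall v\in V .
\end{equation}
Granting this, take $f_1=w\cdot\nabla w-\nb\Delta w$, $f_2=z\cdot\nabla z-\nb\Delta z$, and $f_3=0$. Substitution in \eqref{eq:step} shows that
\[
u_1^n=w+(-2)^n\phi,\qquad u_2^n=z,\qquad u_3^n=0
\]
solve the scheme with $V$ in place of $V_h$.

By induction on $n$, the discrete solutions converge to these in $X$. Indeed, choose $v_h\in V_h$ with $v_h\to u_j^{n+1}$, and test the discrete equation with the bounded sequence $e_h=u_{j,h}^{n+1}-v_h$. Then $|e_h|_*^2$ equals, up to $o(1)$, the residual of the limit equation applied to $e_h$. This tends to zero because all weak limit points of $e_h$ lie in $V$. The theorem follows.

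To solve \eqref{eq:eig}, use polar coordinates $(r,\vartheta)$. Let $W$ be the complex Hilbert space of fields $\nabla^\perp(\Psi(r)e^{i\vartheta})$, $\Psi\in H_0^2(1,2)$, with inner product $a$. For smooth azimuthal, rotation-invariant $w$ and $z$, define $T_{w,z}$ on $W$ by
\[
a(T_{w,z}\phi,v)=(\phi\cdot\nabla w-z\cdot\nabla\phi,v).
\]
This operator is compact. Integration by parts gives $\|T_{w,z}\|\le C(\|w\|_{L^4}+\|z\|_{L^4})$.

Let $w_0=x^\perp/r^2$ and $z_0=x^\perp$. Then $\phi\cdot\nabla w_0=-r^{-2}(\phi_re_\vartheta+\phi_\vartheta e_r)$. So $T_0=T_{w_0,0}$ is self-adjoint and $|a(T_0\phi,\phi)|\le\|\phi\|^2$. For $\Psi=\zeta(r)e^{ir}$ with $\zeta\ne0$ real, $a(T_0\phi,\phi)=2\int_\Omega r^{-3}\zeta^2>0$. Hence $T_0$ has an eigenvalue $\mu_0>0$. Moreover, $z_0\cdot\nabla\phi=i\phi+\phi^\perp$ and $\phi^\perp$ is a gradient, so $a(T_{0,z_0}\phi,\phi)=-i\|\phi\|^2$.

Fix a closed disc centered at $\mu_0$, of radius less than $\mu_0/2$, that contains no other point of the spectrum of $T_0$. For a cutoff $\chi\in C_c^\infty(1,2)$ put $\kappa=\|1-\chi(r)\|_{L^4}$, and consider $T(s)=T_{\chi w_0,s\chi z_0}$ for $|s|\le s_0\le1$. If $s_0$ and $\kappa$ are small, the eigenvalues of $T(s)$ in the disc stay off its boundary, have constant positive total multiplicity, and depend continuously on $s$ \cite[Ch.~IV, \S3]{Kato}. For such an eigenvalue $\mu$, with eigenvector normalized by $a(\phi,\phi)=1$,
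\[
\mu=a(T_0\phi,\phi)-is\|\phi\|^2+O(\kappa).
\]
Taking real parts gives $\|\phi\|^2\ge\mu_0/4$. Fix $s_0$ and then take $\kappa$ sufficiently small. These eigenvalues then all lie above the real axis for $s=-s_0$ and below it for $s=s_0$. So $T(s)$ has a real eigenvalue $\mu>0$ for some $s$.

Set $w=\chi w_0/(\mu\dt)$ and $z=s\chi z_0/(\mu\dt)$. The eigenvector satisfies \eqref{eq:eig} for $v\in W$. For $v$ in any other angular Fourier mode, both sides vanish. The real part of the eigenvector is nonzero and is the required $\phi$.\qed

\subsection{Proof of Theorem \ref{th:cascade}}

We realize a shell model as a Galerkin system. Passing energy through a chain of quadratic gates is an idea from the dyadic models of \cite{KP} and the construction of Tao \cite{Tao16}. Our gate is the two-site Toda lattice in Flaschka's variables \cite{Fl}.

Below, $C$ is an absolute constant and $c_*$ is a small absolute constant. We fix $\Gamma\ge2$ with $c_*\Gamma^2\ge10^5$. Constants in $O(\cdot)$ may depend on $\Omega$ and $\Gamma$, and $R$ is large. The integer $K$ and a number $0<s\le R^{-2}$ are chosen in Step 4, in such a way that $\cL=\log(R/s)$ is $o(R)$.

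\emph{Step 1: the space.} Choose smooth, divergence-free, $L^2$-normalized fields $\phi,\psi$ supported in a small ball about the origin. Take $\psi$ even, with first component larger in $L^2$ than the second. Take $\phi$ odd and equal to a positive multiple of $(-x_1,x_2)$ on the support of $\psi$. By parity, they are orthogonal in $L^2$ and in $H_0^1$, and $b^*(\phi,\phi,\psi)=0$. Also $b^*(\psi,\phi,\psi)<0$.

For $0\le k\le K$, place two $L^2$-normalized copies $(\phi_k^\pm,\psi_k^\pm)$ of this pair, shrunk by the factor $\Gamma^{-k}$, in mutually disjoint balls in $\Omega$. Let $V_h$ be spanned by
\[
\phi_k=(\phi_k^+-\phi_{k-1}^-)/\sqrt2,\qquad\psi_k=(\psi_k^++\psi_k^-)/\sqrt2,\qquad1\le k\le K .
\]
This basis is orthonormal in $L^2$ and orthogonal in $X$. Up to skew-symmetry, the only nonzero values of $b^*$ on it are
\[
b^*(\psi_k,\phi_{k+1},\psi_k)=\Lambda_k\quad(k<K),\qquad b^*(\psi_k,\phi_k,\psi_k)=-\Lambda_k,\qquad\Lambda_k=\Lambda_0\Gamma^{2k}>0 .
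\]
Define $\dt$ by $\dt\,\Lambda_KR=10^5$, and let $u_{1,h}^0=R\phi_1$.

Since $\ub_h^n=u_{1,h}^n/3$, the convection term is $b^*(u,u^\circ,v)$ with $u^\circ=\frac23u+\frac13u^+$. Suppose that at some step the coefficients of all $\psi_l$, $l\ne k$, vanish. Put $\mu=\dt\Lambda_k$, and let $U=(a,b,y)$ be the coefficients of $\phi_k,\phi_{k+1},\psi_k$. They obey
\begin{equation}\label{eq:gate}
\begin{gathered}
(1+\kappa_1)a^+=a-\mu yy^\circ,\qquad(1+\kappa_2)b^+=b+\mu yy^\circ,\\
(1+\kappa_3)y^+=y+\mu y(a^\circ-b^\circ)+g ,
\end{gathered}
\end{equation}
where the $\kappa_i$ are positive and comparable to $\mu$. For $k=K$ the variable $b$ is absent. All other coefficients simply decay. The control $g$ is produced by a force proportional to $\Delta\psi_k$, with $\|f_1^{n+1}\|_{-1}^2=g^2/(\kappa_3\dt)$. We will use
\[
\mathcal G(q)=\frac{3+2iq}{3-iq}=-2+\frac9{3-iq},\qquad1\le|\mathcal G(q)|\le\min\{2,1+q^2\},\qquad|\mathcal G(q)-1|\le|q|\quad(q\in\mathbb R).
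\]

\emph{Step 2: one transfer.} Let $k<K$, so that $\mu R\le c_*$. Suppose that $U=(A,0,0)$ with $R/2\le A\le2R$. We steer $U$ to a state with
\begin{equation}\label{eq:transfer}
y=0,\qquad A-O(\cL)\le b\le A(1+C\mu R)+O(\cL).
\end{equation}
First raise $y$ linearly from $0$ to $s$ in $\lceil1/(\mu R)\rceil$ steps, defining $g$ by the last equation in \eqref{eq:gate}. Then $g=O(\mu Rs)$, and $a,b$ change by $O(1)$. The force satisfies
\begin{equation}\label{eq:cost}
\|f_1\|_{-1}^2=O(\Lambda_kR^2s^2),\qquad\int\|f_1\|_{-1}^2\,dt=O(Rs^2).
\end{equation}

Now set $g=0$, and put
\[
\xi=\frac{a-b}{\sqrt2},\qquad\eta=\frac{a+b}{\sqrt2},\qquad z=\xi+iy,\qquad q=\sqrt2\mu y,\qquad\rho=\frac A{\sqrt2}.
\]
The equations give $z^+=\mathcal G(q)z+O(\mu|U^+|)$ and $\eta^+=\eta+O(\mu|U^+|)$, so $|U^+|\le3|U|$. As long as $|U|\le3R$, we therefore have
\begin{gather*}
z^+=\mathcal G(q)z+O(\mu R),\qquad\eta^+=\eta+O(\mu R),\\
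\xi^+=\xi-qy^\circ+O(\mu R),\qquad(1+\kappa_3)y^+=y(1+\sqrt2\mu\xi^\circ)>0 .
\end{gather*}
Over at most $C\cL/(\mu R)$ steps, the error terms add up to $O(\cL)$. Since $y^\circ\ge\frac23y>0$, summing the equation for $\xi$ gives $\sum qy\le CR$, and hence $\sum q^2\le C\mu R$. During these steps, then,
\begin{equation}\label{eq:circle}
\eta=\rho+O(\cL),\qquad\rho-O(\cL)\le|z|\le\rho(1+C\mu R)+O(\cL).
\end{equation}
For small $c_*$, this keeps $|U|\le3R$, and also $|\xi^\circ-\xi|\le\rho/6$.

The motion has three phases.
\begin{itemize}
\item While $\xi\ge\rho/2$, we have $y^+\ge(1+\mu\rho/3)y$. As $s\le y\le3R$, this lasts at most $C\cL/(\mu R)$ steps.
\item While $|\xi|\le2\rho/3$, \eqref{eq:circle} gives $y\ge\rho/2$, so $\xi^+\le\xi-\mu\rho^2/6$. After at most $C/(\mu R)$ further steps, $\xi<-2\rho/3$.
\item From then on $\xi$ increases by at most $O(\cL)$, so $\xi\le-\rho/2$ and $y^+\le(1-\mu\rho/3)y$. After at most $C\cL/(\mu R)$ further steps, $y\le s$.
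\end{itemize}
At that moment $\xi=-|z|+O(1)$. Lower $y$ linearly to zero as before, again at the cost \eqref{eq:cost}. Since $b=(\eta-\xi)/\sqrt2$, \eqref{eq:circle} gives \eqref{eq:transfer}.

We have $\sum_{k<K}\dt\Lambda_kR\le2c_*$. If $K\cL/R$ is sufficiently small, the transfer can therefore be repeated for $k=1,\dots,K-1$, with $A$ remaining in $[R/2,2R]$.

\emph{Step 3: the last gate.} Now $k=K$ and $\mu R=10^5$. One forced step gives $y$ any chosen value in $[0,s]$, within the cost \eqref{eq:cost}. Afterwards $g=0$ forever. Redefine $z=\mu(a+iy)$ and $q=\operatorname{Im}z$, and put $\kappa=\max\{\kappa_1,\kappa_3\}=O(1/R)$. Initially $|z|\ge4\cdot10^4$. From \eqref{eq:gate} we get $|z^+|\le3|z|$ and
\begin{equation}\label{eq:last}
|z^+-\mathcal G(q)z|\le\frac{9\kappa|z|}{|3-iq|},\qquad(1+\kappa_3)q^+=q(1+\operatorname{Re}z^\circ).
\end{equation}
If $|q|\le1$ and $|z|\ge10^4$, it follows that $|z^\circ-z|\le0.4|z|$, and then
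\[
(1-3\kappa)|z|\le|z^+|\le1.2|z|,\qquad|q^+|\ge|q||z|/3 .
\]
Consider the first step at which $|q|\ge1$ for some choice of $y\in[0,s]$. The choice $y=s$ shows that it comes after $O(\cL)$ steps. So $|z|\ge2\cdot10^4$ at that step, for every choice. The choice $y=0$ gives $q=0$. By continuity, some choice gives $|q|=1$ exactly. The next iterate $z_*$ then satisfies $|z_*|\ge10^4$ and $|\operatorname{Im}z_*|\ge|z_*|/4$.

By \eqref{eq:last}, $|z^++2z|\le18|z|/|q|$. We claim that the $m$th iterate $z_m$ of $z_*$ satisfies
\[
|z_m-(-2)^mz_*|\le180(2^m-1).
\]
Indeed, this bound implies $|z_m|\le10|\operatorname{Im}z_m|$. Hence $|z_{m+1}+2z_m|\le180$, which gives the bound for $m+1$. Thus $\|u_{1,h}^n\|$ grows like $2^n$.

\emph{Step 4: the parameters.} Take $s=R^{-2}$ and $K=\lfloor c'R/\log R\rfloor$, with $c'$ small. Then $\dt=O(\Gamma^{-2K})$, and \eqref{eq:cost} gives $\int_0^\infty\|f_1\|_{-1}^2dt=O(KRs^2)=O(R^{-2})$. For the last assertion of the theorem, take $K=\lfloor c'\sqrt R\rfloor$ and $s=R^{-2}\Gamma^{-K}$. Then $K\cL/R$ is again small, and \eqref{eq:cost} also gives $\|f_1\|_{-1}=O(1/R)$.\qed

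\subsection{Proof of Theorem \ref{th:3d}}

Since $\ub_h^0=0$, \eqref{eq:step} gives $u_{1,h}^1=(I-2\alpha_1LM^{-1})\Pi g-\mathcal Q(g)$. The first term has $L^2$ norm at most $(1+2\alpha_1)\|g\|$. The second is the continuous quadratic map from $H$ to $V_h$ given by
\[
(\mathcal Q(g),g')=\dt\,b^*(\Pi g,\Pi g,\Pi g')\qquad\forall g'\in L^2 .
\]
Choose divergence-free $\phi,\psi\in C_c^\infty(\mathbb R^3)^3$ with $b^*(\phi,\phi,\psi)\ne0$. For instance, let $\phi=(x_2^2,1,0)$ near the origin, so that $\phi\cdot\nabla\phi$ is not a gradient. Fix $x_0\in\Omega$ and put $\phi_\eps=\eps^{-3/2}\phi((x-x_0)/\eps)$, and similarly $\psi_\eps$. For small $\eps$, the functions $g=(I-\eps^2\Delta)\phi_\eps$ and $g'=(I-\eps^2\Delta)\psi_\eps$ lie in $H$, with norms independent of $\eps$.

Now $\Pi g$ is the $|\cdot|_*$-orthogonal projection of $\phi_\eps$ onto $V_h$, and likewise for $\Pi g'$ and $\psi_\eps$. Hence
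\[
\lim_{h\to0}(\mathcal Q(g),g')=\dt\,b^*(\phi_\eps,\phi_\eps,\psi_\eps)=\nb^{-1}\eps^{-1/2}b^*(\phi,\phi,\psi).
\]
So there is a sequence $(\dt,h)\to(0,0)$ whose maps $\mathcal Q_m$ are not uniformly bounded on the unit ball of $H$.

We conclude as in the Banach--Steinhaus theorem. Each set $\{g:\sup_m\|\mathcal Q_m(g)\|\le n\}$ is closed. If it contained a ball about some $g_0$, the identity
\[
2\mathcal Q_m(g)=\mathcal Q_m(g_0+g)+\mathcal Q_m(g_0-g)-2\mathcal Q_m(g_0)
\]
would give a uniform bound on the unit ball. These sets are therefore nowhere dense, and Baire's theorem applies.\qed

\end{document}
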